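\documentclass{amsart}
\usepackage{amssymb,tikz}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\Free}{Free}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Bernoulli automorphisms without Pesin theory]{Bernoulli automorphisms of free MV-algebras\\ without Pesin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of the free MV-algebra on two generators correspond to the homeomorphisms of the unit square that are piecewise given by unimodular integer affine maps. Panti exhibited a two-parameter family of such homeomorphisms and showed, by means of Pesin theory, that they are isomorphic to Bernoulli shifts. We give a direct proof of his theorem, for the same maps and for all values of the parameters. Hyperbolicity comes down to two linear inequalities, the measure theory comes down to a remark on disjoint segments in the plane, and stable and unstable curves have to be intersected only locally.
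\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06D35; 37A05; 37D25}

\maketitle

\section{Preliminaries}

By McNaughton's theorem, the free MV-algebra $\Free_2$ consists of the continuous functions $\oi^2\to\oi$ that have finitely many affine pieces, all with integer coefficients. The operations are $f\oplus g=\min(1,f+g)$ and $\neg f=1-f$, and the free generators are the two coordinates; see~\cite{CDM}. A term in the generators that represents a given function can be computed from its pieces~\cite{Mundici}.

A \newword{McNaughton homeomorphism} is a homeomorphism $B$ of $\oi^2$ with finitely many affine pieces, all with integer coefficients and determinant $\pm1$. For such a map $f\mapsto f\circ B$ is an automorphism of $\Free_2$, whose \newword{dual} is $B$. Note that $B$ is bi-Lipschitz and preserves Lebesgue measure $\lambda$. We shall use the facts that locally Lipschitz maps of the plane send null sets to null sets, and that locally bi-Lipschitz homeomorphisms preserve Lebesgue density points.

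Given $B$ and a finite Borel partition of the square, let $\omega_n(p)$ be the element of the partition that contains $B^np$. The partition is a \newword{generator} if $p\mapsto(\omega_n(p))_{n\in\Zbb}$ is injective on a set of full measure. Let $\Fcal_n^-$ and $\Fcal_n^+$ be the $\sigma$-algebras generated by $\{\omega_k:k\le-n\}$ and by $\{\omega_k:k\ge n\}$. The two \newword{tails} are the $B$-invariant $\sigma$-algebras $\bigcap_n\Fcal_n^-$ and $\bigcap_n\Fcal_n^+$. The partition is \newword{weak Bernoulli} if
\begin{equation}\label{eqWB}
\lim_{n\to\infty}\;\sup_{k\ge0}\;\sum_{C,D}\bigl|\lambda(C\cap D)-\lambda(C)\lambda(D)\bigr|=0,
\end{equation}
where $C$ runs over the level sets of $(\omega_{-n-k},\ldots,\omega_{-n})$ and $D$ over those of $(\omega_n,\ldots,\omega_{n+k})$.

Besides Birkhoff's theorem and basic measure theory, we quote two classical results. Both hold for any finite partition and any invertible measure-preserving map of a Lebesgue probability space.
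\begin{itemize}
\item[(A)] The two tails coincide modulo null sets (Pinsker, Rokhlin--Sinai~\cite{RS}).
\item[(B)] If the partition is a weak Bernoulli generator, then the map is isomorphic to a Bernoulli shift (Friedman--Ornstein~\cite{FO}).
\end{itemize}

\section{Statement of the result}

Our aim is a simpler proof of the following theorem of Panti~\cite[Theorem~2.1]{Panti}.

\begin{theorem}\label{main}
For all integers $l,m\ge1$ one can explicitly construct an automorphism $\beta_{lm}$ of $\Free_2$ whose dual $B_{lm}$
\begin{enumerate}
\item is ergodic for $\lambda$;
\item is isomorphic to a Bernoulli shift;
\item is the identity on the boundary of the square and, for each $d$, permutes the rational points of denominator $d$;
\item is chaotic in Devaney's sense: it is topologically transitive, depends sensitively on initial conditions, and has a dense set of periodic points.
\end{enumerate}
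\end{theorem}

The $B_{lm}$ are linked twist maps, and the proof in~\cite{Panti} follows the scheme developed for such maps by Burton and Easton~\cite{BE}, Wojtkowski~\cite{Woj} and Przytycki~\cite{Prz}. Later work on planar linked twists~\cite{SW} uses the same scheme, and we know of no other proof of Theorem~\ref{main}. The scheme has three steps, which we replace as follows.
\begin{enumerate}
\item An invariant cone field is constructed; in~\cite{Panti} this takes four calculations by computer algebra. We use a frame in which the twists are triangular matrices, and only have to bound $3y-1$ and $1-x-y$ on a parallelogram (Lemma~\ref{frame}).
\item Almost every unstable leaf is shown to meet almost every stable one after iteration; in~\cite{Panti} the iterates are followed around the square, case by case. We only intersect curves through nearby points (Lemma~\ref{long}). The global information needed is in Lemma~\ref{global}, which applies the map once to one segment.
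\item The Bernoulli property is drawn from Pesin theory~\cite{Pesin}, in a form that allows for singularities (see~\cite{KS}). We use none of this theory, nor Oseledets' theorem. Their place is taken by Lemmas~\ref{leaves} and~\ref{charts} and by the martingale convergence theorem.
\end{enumerate}

Several ideas below are borrowed. The maps, their description in polar coordinates, and the treatment of rational points are Panti's. Recurrence through irrational rotations, products of positive matrices, and the straightness and absolute continuity of the leaves go back to~\cite{BE,Woj}. The two radii serve as coordinates on the overlap of the annuli in~\cite{SW}. That long leaves confined to cones yield local ergodicity is the principle of Burns--Gerber~\cite{BG} and Katok~\cite{Katok} for smooth systems. We run Hopf's argument with density points, as do Grayson, Pugh and Shub~\cite{GPS}. Deducing the weak Bernoulli property from absolute continuity of the joint law of past and future is an idea of Ledrappier~\cite{Led}, and the parametrization in Lemma~\ref{charts} is Minty's~\cite{Minty}.

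\section{The family $B_{lm}$}

Take a triangle or a square with barycenter $c$ and vertices $p_0,\ldots,p_{k-1}$ in cyclic order, indices being read modulo $k$. Let $w:\Rbb\to\Rbb^2$ be affine between consecutive integers, with $w(i)=p_i-c$. We give the point $c+rw(\theta)$ the polar coordinates $(r,\theta)$, where $\theta$ is defined modulo~$k$. The \newword{twist} with parameters $r_0,t$ is the map
\begin{equation}\label{eqtwist}
(r,\theta)\mapsto\bigl(r,\;\theta+t(1/r-1)\bigr)
\end{equation}
on the open annulus $r_0<r<1$, extended by the identity. We need three twists:
\[
\begin{array}{l|c|c}
\text{vertices} & r_0 & t\\ \hline
(0,0),\ (1,0),\ (0,1) & 1/4 & l\\
(1,1),\ (0,1),\ (1,0) & 1/4 & l\\
(3/4,1/4),\ (1/4,1/4),\ (1/4,3/4),\ (3/4,3/4) & 1/2 & 4m
\end{array}
\]
Each is a homeomorphism, because $t(1/r_0-1)$ is a multiple of $k$. Let $F$ be the product of the first two, whose annuli are disjoint, and let $G$ be the third. Put
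\[
B=B_{lm}=G\circ F.
\]
These are the maps of~\cite{Panti}, where our $F$ and $G$ are called $R_1^{3l}$ and $R_2^{4m}$.

\begin{lemma}\label{integer}
$F$ and $G$ are McNaughton homeomorphisms.
\end{lemma}
\begin{proof}
On the sector $i\le\theta\le i+1$ the pair $(r,r\theta)$ is the restriction of an affine coordinate system $\phi_i$ of the plane. In these coordinates~\eqref{eqtwist} reads $S(r,s)=(r,s+t(1-r))$. So the twist has finitely many pieces $\phi_j^{-1}S\phi_i$ on its annulus, and each is a product of maps of two kinds:
\begin{itemize}
\item $\phi_i^{-1}S\phi_i$, which fixes $p_i$ and $p_{i+1}$ and moves $c$ by $t(p_{i+1}-p_i)$;
\item $\phi_i^{-1}\phi_{i-1}$, which fixes $c$ and $p_i$ and takes the vector $p_i-p_{i-1}$ to $p_{i+1}-p_i$.
\end{itemize}
For the bottom side and the bottom left vertex, these maps send $(x,y)$ to
\begin{align*}
&(x+3ly,\,y)\quad\text{and}\quad(2x-y,\,x) &&\text{for the first triangle,}\\
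&(x-8my+2m,\,y)\quad\text{and}\quad(y,\,2y-x) &&\text{for the square.}
\end{align*}
The others are conjugate to these under the group generated by the symmetries $(x,y)\mapsto(1-x-y,x)$ and $(x,y)\mapsto(y,1-x)$. All have integer coefficients and determinant~$1$.
\end{proof}

Let $H$ be the union of the two triangular annuli and $K$ the square annulus, and write $r_H,r_K$ for their radial coordinates. The open set $H\cup K$ covers the square except for finitely many segments, and is invariant under $F$ and $G$. The overlap $P=H\cap K$ consists of the parallelogram
\[
P_1=\{(x,y):1/4<y<3/8,\ \ 3/4<x+y<1\}
\]
and of its images $P_2,P_3,P_4$ under the group generated by the reflections in the diagonals of $\oi^2$. These reflections preserve $r_H$ and $r_K$. On $P_1$ we have $r_H=3(x+y)-2$ and $r_K=2-4y$.

\begin{center}
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\filldraw[fill=black!15] (0,0) rectangle (8,8);
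\filldraw[fill=white] (2,2)--(4,2)--(2,4)--cycle;
\filldraw[fill=white] (6,6)--(4,6)--(6,4)--cycle;
\draw (8,0)--(0,8);
\node at (4,-0.8) {$H$};
\end{scope}
\begin{scope}[xshift=9.5cm]
\draw (0,0) rectangle (8,8);
\filldraw[fill=black!15] (2,2) rectangle (6,6);
\filldraw[fill=white] (3,3) rectangle (5,5);
\node at (4,-0.8) {$K$};
\end{scope}
\begin{scope}[xshift=19cm]
\draw (0,0) rectangle (8,8);
\filldraw[fill=black!15] (4,2)--(6,2)--(5,3)--(3,3)--cycle;
\filldraw[fill=black!15] (2,4)--(2,6)--(3,5)--(3,3)--cycle;
\filldraw[fill=black!15] (4,6)--(2,6)--(3,5)--(5,5)--cycle;
\filldraw[fill=black!15] (6,4)--(6,2)--(5,3)--(5,5)--cycle;
\node at (4.8,1.3) {$P_1$};
\node at (1.2,4.8) {$P_2$};
\node at (3.2,6.7) {$P_3$};
\node at (6.8,3.2) {$P_4$};
\node at (4,-0.8) {$P$};
\end{scope}
\end{tikzpicture}
\end{center}

\begin{lemma}\label{global}
\textup{(a)} Almost every $B$-orbit meets $P$.

\textup{(b)} $B[P_1]$ meets each of $P_1,\ldots,P_4$.
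\end{lemma}
\begin{proof}
(a) Every polygon $r=\text{const}$ of the three annuli meets the open set $P$, and on all but countably many of them the twist is an irrational rotation. So almost every point of $H$ reaches $P$ under $F$, and almost every point of $K$ reaches $P$ under~$G$. For $p\in H$ we have $Bp=Fp$ unless $Fp\in K$, in which case $Bp\in K$. Hence almost every $B$-orbit enters $K$. From then on it follows $G$ until it is in $P$.

(b) The side of $P_1$ on the line $x+y=1$ is fixed by $F$, and is the radial segment $\theta=0$ of the square annulus. Its image under $B$ is the spiral $\theta=4m(1/r-1)$, $1/2\le r\le1$. This crosses the radial segments $\theta=1/2,3/2,5/2,7/2$ of $K$, which lie one in each $P_i$. The claim follows by continuity.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Triangulate the square so that $B$ is affine on each triangle, and so that the union $Y$ of the edges contains the boundaries of the three annuli and their radial segments $\theta\in\Zbb$. Our partition consists of the open triangles and the null set $Y$. Let $\Delta$ be the image of $\lambda$ under $p\mapsto(p,p)$. The theorem rests on two lemmas, proved in \S5 and \S6.

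\begin{lemma}\label{product}
The partition is a generator, and on $\Fcal_0^-\otimes\Fcal_0^+$ the measure $\Delta$ is absolutely continuous with respect to $\lambda\times\lambda$.
\end{lemma}

\begin{lemma}\label{tail}
Every set in either tail has measure $0$ or $1$.
\end{lemma}

Let $\psi$ be the density given by Lemma~\ref{product}. The density of $\Delta$ on $\Fcal_n^-\otimes\Fcal_n^+$ is $E_n\psi$, where $E_n$ is conditional expectation on that $\sigma$-algebra for $\lambda\times\lambda$. As $\lambda(C\cap D)=\Delta(C\times D)$, the sums in~\eqref{eqWB} are at most $\|E_n\psi-1\|_1$. For bounded $f,g$, reverse martingale convergence and Lemma~\ref{tail} give
\[
E_n(f\otimes g)=E(f\mid\Fcal_n^-)\otimes E(g\mid\Fcal_n^+)\longrightarrow\int f\,d\lambda\int g\,d\lambda\qquad\text{in }L^1.
\]
Such products span a dense subspace of $L^1(\lambda\times\lambda)$ and the $E_n$ are contractions, so $E_n\psi\to\int\psi=1$ in $L^1$. Thus the partition is a weak Bernoulli generator, and~(B) proves statement~(2). In particular $B$ is mixing, which proves~(1).

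The three twists fix the boundary of the square. By Lemma~\ref{integer}, $B$ permutes the finite set $\oi^2\cap d^{-1}\Zbb^2$ for every $d$, and therefore preserves the denominator of a rational point, which is the least $d$ for which the point lies in that set. This proves~(3), and shows that all rational points are periodic. By mixing, given finitely many nonempty open sets, every nonempty open set has an iterate that meets them all. One target gives transitivity, and two targets at distance $1$ give sensitivity with constant $1/2$. This proves~(4). Finally, the proof of Lemma~\ref{integer} lists the pieces of $F$ and $G$, so the images of the free generators under $\beta_{lm}:f\mapsto f\circ B$ can be computed as terms. \qed

\section{Proof of Lemma~\ref{product}}

\begin{lemma}\label{frame}
There is a bounded measurable frame field $(e_1,e_2)$ of determinant~$1$ in which, for almost every $p$,
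\[
D_pF=\pm\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
D_pG=\pm\begin{pmatrix}1&0\\b&1\end{pmatrix}.
\]
Here $a\ge1$ on $H$ and $a=0$ off $H$, while $b\ge1$ on $K$ and $b=0$ off $K$. On $H$ the vector $e_1$ is tangent to the level lines of $r_H$, and on $K$ the vector $e_2$ is tangent to those of $r_K$. The frame is constant on each $P_i$.
\end{lemma}
\begin{proof}
Define tangential and radial fields by $u=w'(\theta)$, $u^*=-3w(\theta)$ on $H$, and by $v=2w'(\theta)$, $v^*=-4w(\theta)$ on $K$. Then $\det(u,u^*)=\det(v^*,v)=1$. Since $\partial_r=w$ and $\partial_\theta=rw'$, differentiating~\eqref{eqtwist} gives
\[
DF:\ u\mapsto u,\ \ u^*\mapsto u^*+\frac{3l}{r_H}u;\qquad
DG:\ v\mapsto v,\ \ v^*\mapsto v^*+\frac{8m}{r_K}v.
\]
On $P_1$ we have
\[
u=(-1,1),\quad v=(-1,0),\quad u^*=\frac{(1-3x,1-3y)}{r_H},\quad v^*=\frac{(2-4x,2-4y)}{r_K}.
\]
The reflections in the diagonals preserve the four fields up to sign, so $\det(u,v)=\pm1$ on $P$. Take as frame $(u,u^*)$ on $H\setminus K$, $(v^*,v)$ on $K\setminus H$, and $(u,\pm v)$ on $P$, with the sign that gives determinant $1$. Then
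\[
(e_1,e_2)=(u,\,u^*+\sigma u)\ \text{ on }H,\qquad
(e_1,e_2)=\pm(v^*+\tau v,\,v)\ \text{ on }K,
\]
for functions $\sigma,\tau$ that vanish off $P$. The matrices thus have the stated form, with
\[
a=\frac{3l}{r_H}+\sigma(p)-\sigma(Fp)\ \text{ on }H,\qquad
b=\frac{8m}{r_K}+\tau(p)-\tau(Gp)\ \text{ on }K.
\]
On $P_1$ we have $\sigma=\det(v,u^*)$ and $\tau=\det(v^*,u)$, so
\[
r_H|\sigma|=|3y-1|\le1/4,\qquad r_K|\tau|=4|1-x-y|\le1.
\]
By symmetry these bounds hold on all of $P$. As $F$ preserves $r_H$ and $G$ preserves $r_K$, we get $a\ge(3l-1/2)/r_H\ge1$ and $b\ge(8m-2)/r_K\ge1$.
\end{proof}

From now on the \newword{slope} of a vector $\xi e_1+\eta e_2$ means $\eta/\xi$. The vector is \newword{positive} if $\xi\eta>0$ and \newword{negative} if $\xi\eta<0$. Replacing $F,G,H,K,e_1,e_2$ by $G^{-1},F^{-1},K,H,e_2,-e_1$ preserves the statement of Lemma~\ref{frame}, turns $B$ into $B^{-1}$, and turns a slope $s$ into $-1/s$. So it is enough to give each argument in one direction of time.

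Fix a $B$-invariant Borel set $\Sigma$ of full measure, disjoint from $Y$, such that for $p\in\Sigma$:
\begin{itemize}
\item the formulas of Lemma~\ref{frame} hold at $p$ and at $Fp$;
\item the forward and backward orbits of $p$ visit $P$ with positive frequency;
\item the distance from $B^np$ to $Y$ is at least $n^{-2}$ for all large $|n|$.
\end{itemize}
The second condition holds almost everywhere because, by Birkhoff's theorem, the invariant set where the frequency vanishes meets $P$ in a null set, and is then null by Lemma~\ref{global}(a). The third holds almost everywhere by the Borel--Cantelli lemma.

\begin{lemma}\label{leaves}
Let $p\in\Sigma$. The images of a positive vector under $D_pB^n$ tend to infinity in length as $n\to+\infty$. The sets
\[
\{z:\omega_n(z)=\omega_n(p)\text{ for all }n\ge0\},\qquad
\{z:\omega_n(z)=\omega_n(p)\text{ for all }n\le0\}
\]
are nondegenerate segments, whose relative interiors $\gamma^s_p$ and $\gamma^u_p$ contain $p$. At $p$, the direction of $\gamma^s_p$ is negative and that of $\gamma^u_p$ is positive.
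\end{lemma}
\begin{proof}
We have $D_pB^n=\pm M_n$, where $M_n$ is a product of the nonnegative triangular matrices of Lemma~\ref{frame}. Each visit $B^jp\in P$ with $0<j<n$ gives two consecutive factors with $a,b\ge1$, whose product has all entries $\ge1$. The other factors dominate the identity entrywise. If there are $N\ge1$ such visits, the least entry $\mu_n$ of $M_n$ is therefore at least $2^{N-1}$. So $\mu_n$ grows exponentially, and every nonzero vector with $\xi\eta\ge0$ is stretched to infinity.

The closed cones $M_n^{-1}\{\xi\eta\le0\}$ decrease with $n$, and hence share a nonzero vector~$e$. The coordinates $\xi_n,\eta_n$ of $M_ne$ satisfy $\xi_n\eta_n\le0$, so
\[
\mu_n\bigl(|\xi_n|+|\eta_n|\bigr)\le|\det(M_ne_1,M_ne)|=|\det(e_1,e)|.
\]
Thus $D_pB^ne$ decays exponentially. If $|t|$ is small, then for every $n\ge0$ the point $B^np+t\,D_pB^ne$ lies in the triangle $\omega_n(p)$, and by induction it equals $B^n(p+te)$. So the first set of the statement contains a segment centered at $p$. That set is convex and each $B^n$, $n\ge0$, is affine on it with linear part $D_pB^n$. The difference of two distinct points of it therefore has bounded images, and must be negative. Hence the set has empty interior and is a segment. For the second set, reverse time.
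\end{proof}

We call $\gamma^s_p$ and $\gamma^u_p$ the stable and unstable \newword{leaves} of $p\in\Sigma$. Two leaves of the same kind are equal or disjoint. If $p,q\in\Sigma$ have the same itinerary, then $q\in\gamma^s_p\cap\gamma^u_p=\{p\}$, so the partition is a generator.

A \newword{chart} is a locally bi-Lipschitz homeomorphism $\Phi$ from $(0,1)\times\Rbb$ onto an open strip of the plane that is affine in the first variable. We write $\Phi_t$ for the segment $\Phi[(0,1)\times\{t\}]$.

\begin{lemma}\label{charts}
For any family of disjoint open segments in the plane there are countably many charts with the following property. If $J$ is a compact subset of a member $\gamma$ of the family, then $J\subseteq\Phi_t\subseteq\gamma$ for one of the charts and some $t$.
\end{lemma}
\begin{proof}
Fix rationals $x_0<x_1$, and consider the members that contain a point $(x_0,g)$ and a point $(x_1,h)$. Being disjoint, they are ordered in the same way by $g$ and by~$h$. So $g$ and $h$ are nondecreasing functions of $t=g+h$, and are thus $1$-Lipschitz. Extend them to nondecreasing functions on $\Rbb$ with sum $t$: by continuity to the closure of their domain, affinely across bounded gaps, and with derivative $1/2$ on unbounded ones. Put
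\[
\Phi(s,t)=(1-s)\bigl(x_0,g(t)\bigr)+s\bigl(x_1,h(t)\bigr).
\]
The second coordinate increases with $t$ at a rate between $\min(s,1-s)$ and $1$, so $\Phi$ is a chart. Let $x_0,x_1$ vary, and repeat with the axes exchanged.
\end{proof}

Fix such charts for the unstable leaves and for the stable ones. Let $N\in\Fcal_0^-\otimes\Fcal_0^+$ be null for $\lambda\times\lambda$. If $p\in\Sigma$ and $(p,p)\in N$, then $\gamma^u_p\times\gamma^s_p\subseteq N$. Hence there are an unstable chart $\Phi$, a stable chart $\Psi$ and numbers $t,t'$ such that $\Phi_t$ and $\Psi_{t'}$ cross transversally at $p$ and
\[
\Phi_t\times\Psi_{t'}\subseteq N.
\]
For given $\Phi$ and $\Psi$, the pairs $(t,t')$ satisfying this inclusion form a null set, by Fubini's theorem applied to the null set $(\Phi\times\Psi)^{-1}[N]$. The transversal crossing point is a locally Lipschitz function of $(t,t')$ on the open set where it exists. So the points $p$ in question lie in countably many null sets, and $\Delta(N)=0$. Lemma~\ref{product} is proved. \qed

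\section{Proof of Lemma~\ref{tail}}

The charts have two more consequences.

\begin{lemma}\label{density}
\textup{(a)} For almost every $p$, the set $\gamma^u_p\setminus\Sigma$ has length zero.

\textup{(b)} If $A\in\Fcal_0^-$ then, for almost every $p\in A$, all points of $\gamma^u_p$ are density points of $A$.
\end{lemma}
\begin{proof}
In each unstable chart we may discard the segments $\Phi_t$ for a null set of $t$, since their union is null. For~(a), discard those that meet $\oi^2\setminus\Sigma$ in positive length, as Fubini's theorem allows. If $p\in\Sigma$ has not been discarded, then $\gamma^u_p$ is exhausted by segments $\Phi_t$ through $p$, and~(a) follows.

For~(b), let $S$ be the measurable set of those $t$ for which almost every point of $\Phi_t$ is in $A$. If $t$ is a density point of $S$, then every $(s,t)$ is a density point of $(0,1)\times S$, so every point of $\Phi_t$ is a density point of $A$. Discard the $\Phi_t$ for the remaining $t\in S$. If $p\in A\cap\Sigma$ has not been discarded and $z\in\gamma^u_p$, choose a chart with $\{p,z\}\subseteq\Phi_t\subseteq\gamma^u_p$. Since $\gamma^u_p\subseteq A$ we have $t\in S$, and so $z$ is a density point of~$A$.
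\end{proof}

For $p\in\Sigma$ put
\[
W^u_p=\bigcup_{n\ge0}B^n\bigl[\gamma^u_{B^{-n}p}\bigr],\qquad
W^s_p=\bigcup_{n\ge0}B^{-n}\bigl[\gamma^s_{B^np}\bigr].
\]
On $P_i$ the constant frame gives affine coordinates $\xi,\eta$. In them $P_i$ is a rectangle, $r_K$ is a nonconstant affine function of $\xi$, and $r_H$ is one of $\eta$. An arc in $P_i$ is \newword{monotone} if both $\xi$ and $\eta$ are strictly monotone along it.

\begin{lemma}\label{long}
For almost every $p\in P_i$, the set $W^u_p$ contains a monotone polygonal arc through $p$ with both ends on $\partial P_i$ and all slopes $\ge1$. The same holds for $W^s_p$, with slopes in $[-1,0]$.
\end{lemma}
\begin{proof}
Let $\gamma=\gamma^u_q$ be as in Lemma~\ref{density}(a). For almost every $z\in\gamma$ we have $\gamma=\gamma^u_z$, so the direction of $\gamma$ at $z$ is positive. By Lemma~\ref{frame} the polygonal arcs
\begin{equation}\label{eqarcs}
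\gamma,\quad F[\gamma],\quad GF[\gamma],\quad FGF[\gamma],\quad\ldots
\end{equation}
have positive tangents almost everywhere, and the edges of $B^n[\gamma]\cap P_i$ have slope $\ge1$ for $n\ge1$.

We first show that these arcs do not double back. Call an arc \newword{taut} if along it $r_H$ has no local extremum in $H$ and $r_K$ has none in $K$. For the arcs~\eqref{eqarcs}, at a point of $P$, positivity makes either condition equivalent to local monotonicity. The arc $\gamma$ is taut, since it lies in an open triangle on which each radius is either undefined or affine, and its direction is parallel to neither $e_1$ nor $e_2$.

Suppose that $\delta$ and $F[\delta]$ are consecutive in~\eqref{eqarcs} and that $\delta$ is taut. Since $r_H\circ F=r_H$, the arc $F[\delta]$ satisfies the condition on $r_H$, and hence also the condition on $r_K$ at points of $P$. Let $z\in F[\delta]$ lie in $K\setminus H$, so that $z=Fz\in\delta$. Each of the two edges of $\delta$ issuing from $z$ is either fixed by $F$ near $z$, or enters some $P_i$ through a side that $F$ fixes pointwise. In the second case $F$ acts on $P_i$ near $z$, taken as origin, by $(\xi,\eta)\mapsto(\xi+a\eta,\eta)$, and this preserves the sign of $\xi$ on positive vectors. In both cases $r_K$ varies in the same sense along the edge and along its image. So $F[\delta]$ is taut. The same argument, with $H$ and $K$ exchanged, applies to $G$. Thus all arcs~\eqref{eqarcs} are taut, and their components in $P_i$ are monotone.

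The point $q$ cuts $\gamma$ in two parts. Let $\ell_n(q)$ be the lesser of the lengths of their images under $B^n$. This is a measurable function, because the closure of $\gamma^u_q$ is a decreasing limit of polygons, each determined by finitely many $\omega_k(q)$. By Lemma~\ref{leaves} and Fatou's lemma, $\ell_n(q)\to\infty$. Hence
\[
\lambda\{p:\ell_n(B^{-n}p)\le1\}=\lambda\{q:\ell_n(q)\le1\}\longrightarrow0.
\]
So for almost every $p\in P_i$ there is $n\ge1$ such that $B^n[\gamma^u_{B^{-n}p}]$ has length greater than $1$ on each side of $p$. A monotone arc in $P_i$ is no longer than half the perimeter of $P_i$, which is less than $1$. Both sides therefore reach $\partial P_i$. For $W^s_p$, reverse time.
\end{proof}

Given $z\in P_i$, take a small parallelogram in $P_i$, centered at $z$, whose diagonals have slopes $1/2$ and $-2$. The lines through $z$ with slopes in $[1,\infty]$ cross the interiors of two opposite sides, and those with slopes in $[-1,0]$ cross the interiors of the other two. The same is true of the lines through any point of a small neighborhood $U$ of $z$. Each arc of Lemma~\ref{long} stays in the double cone formed by the corresponding lines through its base point, and passes from one half of that cone to the other. So for almost all $p,q\in U$ the arc in $W^u_p$ joins the first pair of sides within the parallelogram, and the arc in $W^s_q$ joins the second pair. Consequently
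\begin{equation}\label{eqmeet}
W^u_p\cap W^s_q\ne\emptyset\qquad\text{for almost all }p,q\in U.
\end{equation}

Now let $A$ belong to one of the tails. By~(A), each $B^n[A]$, $n\in\Zbb$, agrees up to a null set with a member of $\Fcal_0^-$, and also with a member of $\Fcal_0^+$. Apply Lemma~\ref{density}(b) to the sets $B^{-n}[A]$. Since $B$ preserves density points, for almost every $p\in A$ all points of $W^u_p$ are density points of $A$. Likewise, for almost every $q\notin A$ all points of $W^s_q$ are density points of the complement of $A$. No point is both, so by~\eqref{eqmeet} either $U\cap A$ or $U\setminus A$ is null. As $P_i$ is connected, either $P_i\cap A$ or $P_i\setminus A$ is null.

Read inclusions modulo null sets. The dichotomy just proved holds for $B^{-1}[A]$ too, and $B[P_1]\cap P_i$ is a nonempty open set by Lemma~\ref{global}(b). Hence, for each~$i$,
\[
P_i\subseteq A\quad\Longleftrightarrow\quad P_1\subseteq B^{-1}[A].
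\]
The right side does not involve $i$. So every tail set contains either all of $P$ or none of it, and $A$ contains $P$ if and only if $B^{-1}[A]$ does. Passing to the complement if necessary, assume that $P\subseteq A$. Then $B^n[P]\subseteq A$ for all $n\in\Zbb$, and $\lambda(A)=1$ by Lemma~\ref{global}(a). This establishes Lemma~\ref{tail}, and with it Theorem~\ref{main}. \qed

\end{document}
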